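\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath, amsthm}
\usepackage{geometry}

\def\RR{{\mathbb{R}}}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Finding Hall blockers without the Sinkhorn limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a bipartite graph with $n$ nodes on each side and no perfect matching,
and let the Sinkhorn algorithm run on its $0,1$-matrix.
Hayashi, Hirai, and Sakabe proved that, after $O(n^6 \log n)$ iterations,
sorting the row sums reveals every extreme Hall blocker of $G$.
Their proof determines the oscillating limit of the algorithm
and then estimates the distance to this limit.

We give a short and elementary proof that involves no limit.
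It consists of Jensen's inequality, a telescoping sum,
and one integral over the level sets of the scaling vector.
The argument lowers the number of iterations to $O(n^5 \log n)$.
It also shows that $O(n^2 \log n)$ iterations are enough
to read off a Hall blocker of maximum violation from the scaling vector.
\end{abstract}

\section{Introduction}

The {\em Sinkhorn algorithm}~\cite{Sinkhorn64} tries to make a nonnegative $n \times n$ matrix $A$
doubly stochastic by dividing, in turn, each row and each column by its sum.
The row and column sums tend to one exactly when
the bipartite graph $G$ formed by the nonzero entries of $A$ has a perfect matching~\cite{SK67}.
For a $0,1$-matrix, Linial, Samorodnitsky, and Wigderson~\cite{LSW00}
turned this fact into a test for perfect matchings that uses $O(n^2 \log n)$ iterations.

By Hall's theorem, a negative answer is certified by a {\em Hall blocker}, that is,
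a set $X$ of rows whose neighborhood $\Gamma(X)$ is smaller than $X$.
Hayashi, Hirai, and Sakabe~\cite{HHS24} discovered that the iterates carry such certificates.
Their main theorem concerns the {\em extreme} Hall blockers,
which correspond to the corners of the optimal trade-off between $|X|$ and $|\Gamma(X)|$.
Let $K$ be the ratio of the largest entry of $A$ to the smallest nonzero entry.
The theorem says that, after more than $16 n^6 \log (nK)$ iterations,
each extreme Hall blocker is an initial segment of the rows sorted by their sums.

The proof in \cite{HHS24} goes through the limit of the row sums,
which had been studied by Gietl and Reffel~\cite{GR13} and Aas~\cite{Aas14}.
Convergence in KL-divergence, with a rate, is derived from the five-point property
of Csisz\'ar and Tusn\'ady~\cite{CT84}.
The limit is then computed by uncrossing stable sets, by the max-flow min-cut theorem,
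and by the KKT-condition on a base polytope.
Finally, the Pythagorean theorem and Pinsker's inequality bound the distance to it.
Later work has made the asymptotic picture more precise.
Baradat and Ventre~\cite{BV24} described the limit in terms of Schr\"odinger problems.
Wang obtained the sharp order of convergence for approximately scalable matrices~\cite{Wang26a,Wang26b},
using the Dulmage-Mendelsohn decomposition,
and extended convergence guarantees to nonscalable matrices~\cite{Wang26c}, building on \cite{BV24}.

The purpose of this paper is to prove the theorem with none of these tools.
Our main result (Theorem~\ref{thm:main}) has the same algorithm and the same conclusion,
and needs only $n^5 \log (nK)$ iterations.
The idea is as follows. Let $p$ be the vector of row sums after $\ell$ iterations.
For every threshold $\lambda > 0$ and every set $X$ of rows, it is immediate that
\[
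\lambda |X| - |\Gamma(X)| \leq \sum_{i} \max \{\lambda - p_i, 0\}.
\]
Take for $X$ a level set of the scaling vector, and integrate the slack against $d\lambda/\lambda$.
The integral can be evaluated explicitly, and a telescoping sum bounds it by $n \log (nK)/\ell$.
On the other hand, an extreme Hall blocker maximizes the left-hand side on a whole interval of thresholds.
If $p$ fails to separate this blocker from the other rows,
then that interval alone contributes more than $1/n^4$ to the integral.

The second result is about the scaling vectors.
It is also shown in \cite{HHS24}, with a rounding step of Franks, Soma, and Goemans~\cite{FSG23},
that these vectors give some Hall blocker within $O(n^2 \log n)$ iterations when $K=1$.
We include a direct proof with the same constant.
We also deduce from our integral bound that the same order of iterations gives a Hall blocker
of maximum violation $|X| - |\Gamma(X)|$ (Theorem~\ref{thm:vectors}).
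In \cite{HHS24}, such a blocker is obtained only from the $O(n^6 \log n)$ bound.

Several ingredients come from earlier work.
Lemma~\ref{lem:Jensen} is the known monotonicity of the KL-divergence
along the iteration~\cite{CT84,GR13},
and telescoping arguments of our type are standard in the scalable case~\cite{AWR17,Leger21}.
Writing the duality gap of a separable convex problem
as an integral of gaps over level sets
is a known technique in submodular optimization; see Bach~\cite[Chapter 8]{Bach13}.
The right-hand side above is a hockey-stick divergence,
which Chan and Xue~\cite{CX24} related to the density decomposition of a bipartite graph.
Level sets of multiplicative scores occur in the analysis of proportional allocation
by Agrawal, Zadimoghaddam, and Mirrokni~\cite{AZM18}.
Dual information is extracted from diverging gradient methods
by Hirai and Sakabe~\cite{HS24} and Sakabe~\cite{Sakabe26}.
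Our contribution is to observe that the Sinkhorn iterates supply both sides of such a gap,
so that no optimal solution has to be identified.
Theorem~\ref{thm:main} is proved without appeal to any of these references.

\paragraph{Organization.}
Section~\ref{sec:scaling} sets up the iteration and proves its monotonicity.
Section~\ref{sec:level} establishes the integral bound.
Section~\ref{sec:finding} states the algorithms and derives the theorems.

\paragraph{Notation.}
We write $[n] := \{1,\ldots,n\}$, $z^+ := \max\{z,0\}$,
and $p(X) := \sum_{i \in X} p_i$.
The vector with all entries one is ${\bf 1}$, and logarithms are natural.

\section{The Sinkhorn iteration}\label{sec:scaling}

Throughout, $n \geq 2$, and $A$ is an $n \times n$ nonnegative matrix
in which every row and every column has a nonzero entry.
The bipartite graph $G$ joins row $i$ to column $j$ when $A_{ij} > 0$.
Its edge set is $E$, and $m := |E|$.
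For a set $X$ of rows, $\Gamma(X)$ is the set of columns adjacent to $X$.
Let $A_{\max}$ and $A_{\min}$ be the largest and the smallest nonzero entry of $A$, and put
\[
K := A_{\max}/A_{\min}, \qquad L := \log (nK).
\]

\paragraph{Iterates.}
Let $N_0$ be obtained from $A$ by normalizing the columns.
For $t \geq 0$, define
\begin{equation}\label{eqn:iteration}
p^t := N_t {\bf 1}, \quad (M_t)_{ij} := \frac{(N_t)_{ij}}{p^t_i}, \quad
q^t := M_t^{\top} {\bf 1}, \quad (N_{t+1})_{ij} := \frac{(M_t)_{ij}}{q^t_j}.
\end{equation}
Then $(N_t)_{ij} = A_{ij} x^t_i y^t_j$, where the {\em scaling vectors} $x^t, y^t$ are given by
\begin{equation}\label{eqn:vectors}
x^0_i = 1, \quad y^0_j = \frac{1}{\sum_i A_{ij}}, \quad
x^{t+1}_i = \frac{x^t_i}{p^t_i}, \quad y^{t+1}_j = \frac{y^t_j}{q^t_j}.
\end{equation}
Each column of $N_t$ sums to one. This has three immediate consequences:
\begin{equation}\label{eqn:basic}
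p^t([n]) = n, \qquad p^t(X) \leq |\Gamma(X)| \ \ (X \subseteq [n]), \qquad
x^t_i y^t_j \leq 1/A_{\min} \ \ (ij \in E).
\end{equation}

For a positive vector $p$, let $H(p) := \sum_i p_i \log p_i$.

\begin{Lem}\label{lem:Jensen}
For $t \geq 0$, we have $H(p^{t+1}) \leq - \sum_j \log q^t_j \leq H(p^t)$.
\end{Lem}
\begin{proof}
Write $M := M_t$ and $q := q^t$.
By (\ref{eqn:iteration}), and since the columns of $N_t$ sum to one,
\[
p^{t+1}_i = \sum_j M_{ij} \cdot \frac{1}{q_j}, \qquad
\frac{1}{q_j} = \sum_i \frac{M_{ij}}{q_j} \cdot p^t_i.
\]
Both right-hand sides are convex combinations.
Jensen's inequality for $\phi(z) := z \log z$, used twice, gives
\[
\sum_i \phi(p^{t+1}_i) \leq \sum_j q_j \phi(1/q_j) \leq \sum_{i,j} M_{ij} \phi(p^t_i) = \sum_i \phi(p^t_i).
\]
The second expression equals $-\sum_j \log q_j$.
\end{proof}

\section{Level-set analysis on the iterates}\label{sec:level}

Fix the number $\ell \geq 1$ of iterations, and abbreviate $p^\ell, x^\ell, y^\ell$ to $p,x,y$.
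For $\lambda > 0$ and a set $X$ of rows, let
\[
f_\lambda(X) := \lambda |X| - |\Gamma(X)|, \qquad F(\lambda) := \sum_i (\lambda - p_i)^+.
\]
From $p(X) \leq |\Gamma(X)|$ we get
\begin{equation}\label{eqn:weak}
F(\lambda) - f_\lambda(X) \geq F(\lambda) - \sum_{i \in X} (\lambda - p_i)
= \sum_{i \in X} (p_i - \lambda)^+ + \sum_{i \notin X} (\lambda - p_i)^+ \geq 0.
\end{equation}
Define the level sets $Z_\lambda$ of the scaling vector by
\[
g_i := x_i^{-1/\ell}, \qquad Z_\lambda := \{ i \in [n] \mid g_i < \lambda \}.
\]
The following proposition says that, on average over $\lambda$,
they almost attain the upper bound $F(\lambda)$.

\begin{Prop}\label{prop:integral}
It holds that
\begin{equation}\label{eqn:integral}
\int_0^n \bigl( F(\lambda) - f_\lambda(Z_\lambda) \bigr) \frac{d\lambda}{\lambda} \leq \frac{nL}{\ell}.
\end{equation}
\end{Prop}
\begin{proof}
By (\ref{eqn:vectors}), $g_i$ is the geometric mean of $p^0_i, \ldots, p^{\ell-1}_i$.
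Hence $g([n]) \leq n$ by the AM-GM inequality.
Let $h_j := \min \{ g_i \mid ij \in E\}$, so that $j \in \Gamma(Z_\lambda)$ means $h_j < \lambda$.
All of $p_i, g_i, h_j$ lie in $(0,n]$, and therefore
\begin{align*}
\int_0^n F(\lambda) \frac{d\lambda}{\lambda}
&= \sum_i \Bigl( n - p_i - p_i \log \frac{n}{p_i} \Bigr) = n^2 - n - n \log n + H(p), \\
\int_0^n f_\lambda(Z_\lambda) \frac{d\lambda}{\lambda}
&= \sum_i (n - g_i) - \sum_j \log \frac{n}{h_j} \geq n^2 - n - n \log n + \sum_j \log h_j.
\end{align*}
So the left-hand side of (\ref{eqn:integral}) is at most $H(p) - \sum_j \log h_j$.

By Lemma~\ref{lem:Jensen}, $H(p) \leq - \sum_j \log q^t_j$ for every $t < \ell$.
By (\ref{eqn:basic}), $y_j \leq g_i^{\ell}/A_{\min}$ for every edge $ij$,
that is, $y_j \leq h_j^{\ell}/A_{\min}$. Also $y^0_j \geq 1/(nA_{\max})$.
Summing over $t$ and using (\ref{eqn:vectors}), we conclude that
\[
\ell H(p) \leq - \sum_{t=0}^{\ell-1} \sum_j \log q^t_j = \sum_j \log \frac{y_j}{y^0_j}
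\leq nL + \ell \sum_j \log h_j. \qedhere
\]
\end{proof}

\section{Recovering Hall blockers by sorting}\label{sec:finding}

In this section, $G$ has no perfect matching.
Both algorithms below are those of \cite{HHS24}.

\subsection{All extreme Hall blockers from row sums}

A pair $(X,Y)$ of a row set and a column set is {\em stable} if no edge joins $X$ and $Y$.
Let $Q \subseteq [0,n]^2$ be the convex hull of the points $(|X|,|Y|)$ over all stable pairs.
Following \cite{HHS24}, a Hall blocker $X$ is called {\em extreme}
if $(|X|, n - |\Gamma(X)|)$ is a vertex of $Q$.

\begin{description}
\item[Algorithm: Sorting row sums]
\item[1:] Compute $N_\ell$ by (\ref{eqn:iteration}), and let $p := N_\ell {\bf 1}$.
\item[2:] Order the rows so that $p_{i_1} \leq \cdots \leq p_{i_n}$, breaking ties arbitrarily.
\item[3:] Return the $n+1$ initial segments $\{i_1,\ldots,i_k\}$, $0 \leq k \leq n$.
\end{description}

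\begin{Thm}\label{thm:main}
Let $\ell \geq n^5 \log (n A_{\max}/A_{\min})$. Then every extreme Hall blocker $X$ satisfies
\[
\max_{i \in X} p_i < \min_{i \notin X} p_i,
\]
and hence is among the returned sets.
\end{Thm}

This contains \cite[Theorem 4.3]{HHS24}, where $\ell > 16 n^6 \log (n A_{\max}/A_{\min})$ is assumed.
Since a linear function attains its maximum over $Q$ at a vertex,
the returned sets include a maximizer of $(1-\theta)|X| - \theta|\Gamma(X)|$ for each $\theta \in [0,1]$.

The only property of $Q$ needed in the proof is that its corners are not too flat.

\begin{Lem}\label{lem:slopes}
For each extreme Hall blocker $X$, there are $0 < a < b \leq n$ with $(b-a)^2/(4b) > 1/n^4$
such that $X$ maximizes $f_\lambda$ for all $\lambda \in [a,b]$.
\end{Lem}
\begin{proof}
The polygon $Q$ has vertices $(0,0)$, $(0,n)$, and $(n,0)$.
As $G$ has no isolated node, the last two are the only points of $Q$ with a coordinate equal to $n$.
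Thus the upper boundary of $Q$ is a concave chain from $(0,n)$ to $(n,0)$
whose vertices are integral and whose edges have finite negative slopes.
A Hall blocker has $0 < |X| < n$, so $X$ gives an inner vertex of this chain.
Let $(u,-v)$ and $(u',-v')$ be the edge vectors entering and leaving this vertex.
Here $u,v,u',v' \in [n]$ and $u + u' \leq n$.
Put $a := v/u$ and $b := v'/u'$. Then $a < b$.

For $\lambda \in [a,b]$, this vertex maximizes $(\xi,\eta) \mapsto \lambda \xi + \eta$ over $Q$.
Since $Q$ contains $(|Z|, n - |\Gamma(Z)|)$ for every row set $Z$, it follows that $X$ maximizes $f_\lambda$.
Finally, $b - a \geq 1/(uu')$, $4uu' \leq n^2$, and $uv' < n^2$ give
\[
\frac{(b-a)^2}{4b} \geq \frac{1}{4uu' \cdot uv'} > \frac{1}{n^4}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $p_i \geq p_{i'}$ for some $i \in X$ and $i' \notin X$.
Take $a,b$ from Lemma~\ref{lem:slopes}. For $\lambda \in [a,b]$, (\ref{eqn:weak}) gives
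\[
F(\lambda) - f_\lambda(Z_\lambda) \geq F(\lambda) - f_\lambda(X)
\geq (p_i - \lambda)^+ + (\lambda - p_{i'})^+ \geq |\lambda - p_i|.
\]
For all other $\lambda$, the left-hand side is nonnegative, again by (\ref{eqn:weak}).
Proposition~\ref{prop:integral} now yields
\[
\frac{nL}{\ell} \geq \frac{1}{b} \int_a^b |\lambda - p_i| \, d\lambda \geq \frac{(b-a)^2}{4b} > \frac{1}{n^4}.
\]
This contradicts $\ell \geq n^5 L$.
\end{proof}

\begin{Rem}
The variant in \cite{HHS24} for positive integer marginals $r,c$ with common total $R$
follows by copying nodes.
Replace row $i$ by $r_i$ copies and column $j$ by $c_j$ copies, with entries $A_{ij}/r_i$.
If $N_t$ denotes the iterate of $A$ for the marginals $(r,c)$,
then the iterate of the new $R \times R$ matrix has entries $(N_t)_{ij}/(r_ic_j)$ and row sums $p^t_i/r_i$.
Every stable pair of the new graph is contained in the copy of a stable pair of $G$,
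so its polygon is the convex hull of the points $(r(X),c(Y))$ over stable pairs of $G$.
The ratio $K$ grows by a factor of at most $R$.
Hence sorting $p_i/r_i$ reveals all extreme Hall blockers for $(r,c)$ once $\ell \geq R^5 \log (R^2K)$.
\end{Rem}

\subsection{One Hall blocker from scaling vectors}

This subsection is not needed for Theorem~\ref{thm:main}.

\begin{description}
\item[Algorithm: Sorting scaling vectors]
\item[1:] Compute $x := x^\ell$ and $y := y^\ell$ by (\ref{eqn:vectors}),
and let $\mu := (\prod_i x_i \prod_j y_j)^{1/n}$.
\item[2:] Order the rows and columns so that
$x_{i_1} \geq \cdots \geq x_{i_n}$ and $y_{j_1} \leq \cdots \leq y_{j_n}$.
\item[3:] Return $\{i_1,\ldots,i_k\}$ for any $k$ with $x_{i_k} y_{j_k} \geq \mu$.
\end{description}
An index $k$ as in step 3 exists, because $\mu$ is the geometric mean of the products $x_{i_k}y_{j_k}$.

\begin{Thm}\label{thm:vectors}
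\begin{itemize}
\item[(1)] If $\ell \geq (n^2/4) \log (mK)$, then the returned set is a Hall blocker.
\item[(2)] If $\ell \geq n^2 \log (nK)$, then one of the initial segments $\{i_1,\ldots,i_k\}$ in step 2
maximizes $|X| - |\Gamma(X)|$.
\end{itemize}
\end{Thm}

Part (1) is \cite[Theorem 4.1]{HHS24}.
The proof below is essentially the one given there, written without geometric programming.

\begin{proof}
(1). Let $w$ be a positive vector with $w([n]) = n$,
and suppose that a set $S$ of size $s$ has $\sigma := w(S) \leq s - 1$.
Then $0 < s < n$, and the concavity of the logarithm gives
\[
\sum_i \log w_i \leq s \log \frac{\sigma}{s} + (n-s) \log \frac{n-\sigma}{n-s}
= - \int_\sigma^s \frac{n(s-\tau)}{\tau(n-\tau)} \, d\tau \leq - \frac{2}{n},
\]
where we used $\tau(n-\tau) \leq n^2/4$.
Fix a Hall blocker $X$, which exists by Hall's theorem.
The estimate applies to $w = p^t$ with $S = X$.
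It also applies to $w = q^t$ with $S = [n] \setminus \Gamma(X)$,
since the rows of $M_t$ sum to one and so $q^t(S) \leq n - |X| \leq |S| - 1$.
By (\ref{eqn:vectors}), each iteration therefore multiplies $(\prod_i x^t_i \prod_j y^t_j)^{1/n}$
by at least $e^{4/n^2}$.
The initial value is at least $n/(mA_{\max})$ by the AM-GM inequality.
Consequently $\mu \geq n/A_{\min}$.

For $\alpha \leq k \leq \beta$, we have
$x_{i_\alpha} y_{j_\beta} \geq x_{i_k} y_{j_k} \geq \mu > 1/A_{\min}$,
and so $i_\alpha j_\beta \notin E$ by (\ref{eqn:basic}).
Thus the $k$ returned rows have all their neighbors among $j_1,\ldots,j_{k-1}$.

(2). Each $Z_\lambda = \{ i \mid x_i > \lambda^{-\ell} \}$ is an initial segment in step 2.
Let $X$ maximize $f_1$, and suppose that no $Z_\lambda$ does.
As $f_1$ is integer-valued, (\ref{eqn:weak}) gives
\[
F(\lambda) - f_\lambda(Z_\lambda) \geq f_\lambda(X) - f_\lambda(Z_\lambda) \geq 1 - n|\lambda - 1|.
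\]
Restricting the integral in Proposition~\ref{prop:integral} to $|\lambda - 1| \leq 1/n$, we get
\[
\frac{nL}{\ell} \geq \int_0^{1/n} (1 - n\tau) \Bigl( \frac{1}{1-\tau} + \frac{1}{1+\tau} \Bigr) d\tau > \frac{1}{n}.
\]
This contradicts $\ell \geq n^2 L$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aas14}
E. Aas, Limit points of the iterative scaling procedure,
{\em Annals of Operations Research} {\bf 215} (2014), 15--23.

\bibitem{AZM18}
S. Agrawal, M. Zadimoghaddam, and V. Mirrokni,
Proportional allocation: simple, distributed, and diverse matching with high entropy,
{\em ICML 2018}, PMLR {\bf 80}, 99--108.

\bibitem{AWR17}
J. Altschuler, J. Weed, and P. Rigollet,
Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration,
{\em NIPS 2017}.

\bibitem{Bach13}
F. Bach, Learning with submodular functions: a convex optimization perspective,
{\em Foundations and Trends in Machine Learning} {\bf 6} (2013), 145--373.

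\bibitem{BV24}
A. Baradat and E. Ventre,
Convergence of the Sinkhorn algorithm when the Schr\"odinger problem has no solution,
arXiv:2207.02977.

\bibitem{CX24}
T-H. H. Chan and Q. Xue,
Symmetric splendor: unraveling universally closest refinements and Fisher market equilibrium
through density-friendly decomposition, arXiv:2406.17964.

\bibitem{CT84}
I. Csisz\'ar and G. Tusn\'ady, Information geometry and alternating minimization procedures,
{\em Statistics and Decisions}, Supplement Issue {\bf 1} (1984), 205--237.

\bibitem{FSG23}
C. Franks, T. Soma, and M. X. Goemans,
Shrunk subspaces via operator Sinkhorn iteration, {\em SODA 2023}.

\bibitem{GR13}
C. Gietl and F. P. Reffel,
Accumulation points of the iterative proportional fitting procedure,
{\em Metrika} {\bf 76} (2013), 783--798.

\bibitem{HHS24}
K. Hayashi, H. Hirai, and K. Sakabe, Finding Hall blockers by matrix scaling,
{\em Mathematics of Operations Research} {\bf 49} (2024); arXiv:2204.07425.

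\bibitem{HS24}
H. Hirai and K. Sakabe,
Gradient descent for unbounded convex functions on Hadamard manifolds
and its applications to scaling problems, arXiv:2404.09746.

\bibitem{Leger21}
F. L\'eger, A gradient descent perspective on Sinkhorn,
{\em Applied Mathematics and Optimization} {\bf 84} (2021), 1843--1855.

\bibitem{LSW00}
N. Linial, A. Samorodnitsky, and A. Wigderson,
A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents,
{\em Combinatorica} {\bf 20} (2000), 545--568.

\bibitem{Sakabe26}
K. Sakabe,
Nesterov's accelerated gradient for unbounded convex functions
finds the minimum-norm point in the dual space, arXiv:2602.08618.

\bibitem{Sinkhorn64}
R. Sinkhorn, A relationship between arbitrary positive matrices and doubly stochastic matrices,
{\em Annals of Mathematical Statistics} {\bf 35} (1964), 876--879.

\bibitem{SK67}
R. Sinkhorn and P. Knopp, Concerning nonnegative matrices and doubly stochastic matrices,
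{\em Pacific Journal of Mathematics} {\bf 21} (1967), 343--348.

\bibitem{Wang26a}
G. Wang, Almost-sharp $O(k^{-1}\log k)$ convergence rate for the Sinkhorn algorithm
in the asymptotically scalable case, arXiv:2604.26265.

\bibitem{Wang26b}
G. Wang, Sharp $O(1/k)$ convergence rate for the Sinkhorn algorithm via a local analysis,
arXiv:2606.28973.

\bibitem{Wang26c}
G. Wang, Effective dynamics of the Sinkhorn algorithm in the regime of low entropy regularization,
arXiv:2607.00665.

\end{thebibliography}

\end{document}
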